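\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\adim}{\dim_{\mathrm{an}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Non-commutators in simple orthogonal groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the conjectures of Ore and Thompson do not extend to simple $p$-adic groups. Let $V$ be a nonsplit quadratic space of odd dimension $n\ge5$ over a local field whose residue field has $q\equiv1\bmod4$ elements. Then the simple group $\Omega(V)$ contains an involution which is not a commutator. For $n=5$ the non-commutators contain a nonempty open set. For $n\ge7$ they form one conjugacy class, whose complement is the square of a conjugacy class. If $n\ge 7$ and $q\not\equiv1\bmod4$, every element is a commutator. We deduce counterexamples over $\QQ$. We also show that simple isotropic orthogonal groups over rational function fields have arbitrarily large commutator width.
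\end{abstract}

\maketitle

\section{Introduction}

Ore conjectured that every element of a finite nonabelian simple group $G$ is a commutator. Thompson's conjecture is the stronger assertion that $G=C^2$ for some conjugacy class $C$. The first was proved by Liebeck, O'Brien, Shalev and Tiep \cite{LOST}. The second was proved for large groups by Larsen and Tiep \cite{LT}, and a recent preprint of Liao, Wang and Zhang \cite{LWZ} treats the remaining cases.

Both questions make sense for the simple groups of rational points of algebraic groups over an infinite field. Every element is known to be a commutator for
\begin{enumerate}
\item compact simple Lie groups (Got\^o \cite{Go}) and many noncompact ones (Djokovi\'c \cite{Dj}),
\item simple groups over algebraically closed fields (Ree \cite{Ree}),
\item split groups over any infinite field, where Thompson's conjecture holds as well (Ellers and Gordeev \cite{EG}, see also \cite{CEG}).
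\end{enumerate}
This leaves the problem for isotropic nonsplit groups, in particular over $p$-adic fields and number fields; see the survey \cite{GKP} for background. Simple groups with non-commutators do exist \cite{BG,Mu}, but those examples are not algebraic groups. We know of no earlier example over a local or global field. We give such examples, and we solve the problem completely for the groups of type $B_l$, $l\ge3$, over nonarchimedean local fields of characteristic $\ne2$.

All fields have characteristic $\ne2$. Let $(V,Q)$ be a nondegenerate quadratic space over $K$ of odd dimension $n$, with bilinear form $f$, so that $f(v,v)=2Q(v)$. Let $\tau_v$ be the reflection in $v$, let $\theta$ be the spinor norm, and put $\Omega(V)=\SO(V)\cap\ker\theta$. If $V$ is isotropic and $n\ge5$, then $\Omega(V)$ is simple \cite[Chapter V]{Ar}. We call $V$ \emph{split} if its Witt index is $(n-1)/2$. Put $\delta(V)=\theta(-1)$ and
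\[
\Ex(V)=\{-\tau_z:\ Q(z)\in\delta(V)\}.
\]
These are the negatives of reflections that lie in $\Omega(V)$. If $V$ is isotropic, then $\Ex(V)\neq\emptyset$.

\begin{theorem}\label{thm-local}
Let $K$ be a nonarchimedean local field whose residue field has $q$ elements. Let $V$ be nonsplit of odd dimension $n\ge5$.
\begin{enumerate}
\item If $q\equiv1\bmod4$, then no element of the conjugacy class $\Ex(V)$ is a commutator, even in $\Or(V)$. For $n=5$, the same holds for all elements of a neighbourhood of $\Ex(V)$ in $\Omega(V)$.
\item If $q\equiv1\bmod4$ and $n\ge7$, then $\Omega(V)\setminus\Ex(V)=C^2$ for a conjugacy class $C$ of $\Omega(V)$.
\item If $q\not\equiv1\bmod4$ and $n\ge7$, then every element of $\Omega(V)$ is a commutator in $\Omega(V)$. If moreover $-1\notin K^2$, then $\Omega(V)=C^2$ for a conjugacy class $C$.
\end{enumerate}
\end{theorem}

\begin{example}
The form $x^2+2y^2+5z^2+u_1v_1+\dots+u_rv_r$, $r\ge1$, is nonsplit over $\QQ_5$. Its group $\Omega(V)$ over $\QQ_5$, and hence also its group over $\QQ$, is a simple group which contains a non-commutator and is not the square of a conjugacy class.
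\end{example}

The positive part of Theorem \ref{thm-local} needs no arithmetic.

\begin{theorem}\label{thm-field}
Let $K$ be infinite. Let $V$ have Witt index $r\ge2$ and an anisotropic kernel $W$ of dimension $3$.
\begin{enumerate}
\item $\Omega(V)$ has a conjugacy class $C=C^{-1}$ with $C^2\supseteq\Omega(V)\setminus\Ex(V)$.
\item If $W$ represents $\delta(W)$, then $C$ can be chosen with $C^2=\Omega(V)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $K=\QQ$, and let $V$ be as in Theorem \ref{thm-field}. If $V$ is split over $\QQ_p$ for all primes $p\equiv1\bmod4$, then $\Omega(V)$ is the square of a conjugacy class. Otherwise $\Omega(V)$ contains a non-commutator.
\end{corollary}

\begin{proof}
The second assertion follows from Theorem \ref{thm-local}(1). In the first case, $W$ is isotropic over every completion which contains $\sqrt{-1}$. So $W$ represents $\delta(W)$ over all completions, by (F3) below at the finite places and trivially over $\mathbb R$. By the Hasse--Minkowski theorem, Theorem \ref{thm-field}(2) applies.
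\end{proof}

Over larger fields, no bounded number of commutators is enough.

\begin{theorem}\label{thm-width}
Let $m\ge3$, $r\ge1$, and let $K=k(t_1,\dots,t_m)$ be a rational function field over a field $k$. There is a space $V$ over $K$ of Witt index $r$ and dimension $2^m-1+2r$ such that some element of the simple group $\Omega(V)$ is not a product of fewer than $2^{m-3}/r$ commutators.
\end{theorem}

For linear groups over a division ring $D$, the commutator width has been estimated in terms of that of $D^*$ in \cite{EgG,Gv}.

Our method comes from Nielsen's work on symplectic groups \cite{Ni}. He conjugates a given element until its principal corner has a convenient form, and then uses the Schur complement to split it into two block triangular matrices from strictly hyperbolic classes. This idea has forerunners in \cite{So,EG}. In a nonsplit group, part of the Schur complement lies in the anisotropic group $\Or(W)$, and it is this part that has to be controlled.

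We use three auxiliary results. Let $r$ be the Witt index of $V$. Fix mutually orthogonal hyperbolic pairs $e_i,e_i'$ for $1\le i\le r$, and let $V_j$ be the orthogonal complement of the first $j$ pairs. Thus $V_r=W$. For $s\in(K^*)^j$ and $B\in\Or(V_j)$, let $d(s,B)$ be the isometry which extends $B$ and maps $e_i\mapsto s_ie_i$, $e_i'\mapsto s_i^{-1}e_i'$.

Put $I_j=\langle e_1,\dots,e_j\rangle$. Let $N_j$ be the group of isometries which preserve the flag $0\subset I_1\subset\dots\subset I_j\subset I_j^\perp$ and act trivially on its successive quotients. Define $N_j^-$ in the same way from the $e_i'$. The set of \emph{principal corners} of the class of $g$ is
\[
\PC_j(g)=\{(s,B):\ g\text{ is conjugate in }\Or(V)\text{ to an element of }N_j^-\,d(s,B)\,N_j\}.
\]
Here $s_1\cdots s_i$ is the $i$-th leading principal minor of that element, and $B$ is the middle block of its Schur complement. We write $\one=(1,\dots,1)$.

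\begin{lemma}\label{lem-corner}
Let $K$, $V$ and $W$ be as in Theorem \ref{thm-field}.
\begin{enumerate}
\item If $g\in\Omega(V)\setminus\Ex(V)$, then $(\one,1)\in\PC_r(g)$.
\item If $g\in\Ex(V)$, then $(\one,B)\in\PC_{r-1}(g)$ for some $B\in\Ex(V_{r-1})$. Moreover $(\one,-\tau_w)\in\PC_r(g)$ for every $w\in W$ with $Q(w)\in\delta(W)$.
\end{enumerate}
\end{lemma}

Call $d(s,B)$ \emph{strictly hyperbolic} if $s_1^{\pm1},\dots,s_j^{\pm1}$ are $2j$ distinct numbers and none of them is an eigenvalue of $B$. If $K$ is infinite and $B\in\SO(V_j)$, we can always choose $s$ such that $d(s,B)$ is strictly hyperbolic and lies in $\Omega(V)$. The next lemma is the orthogonal form of the factorization in \cite{Ni}.

\begin{lemma}\label{lem-factor}
Let $(s,B)\in\PC_j(g)$, $j\ge1$. Suppose $d(s,B)=X_1X_2$, where $X_i=d(s^{(i)},B_i)\in\Omega(V)$ is strictly hyperbolic. Then the $\Or(V)$-class $C_i$ of $X_i$ is a single class of $\Omega(V)$, and $g\in C_1C_2$.
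\end{lemma}

For the negative results we attach to $x\in\Or(V)$ the nondegenerate symmetric bilinear form
\[
F_x(u,w)=f\bigl((c-x-x^{-1})u,\,w\bigr)
\]
on $V\otimes K(c)$, where $c$ is an indeterminate. Conjugate isometries give isometric forms. This is a relative of the signature function of a knot and of Milnor's invariants of isometries \cite{Mi}. Let $\adim$ denote the dimension of the anisotropic kernel.

\begin{lemma}\label{lem-form}
Let $K$ and $V$ be as in Theorem \ref{thm-local}, with $q\equiv1\bmod4$. Then $\adim(F_{-x}\perp-F_x)\ge4$ for every $x\in\Or(V)$.
\end{lemma}

We now deduce Theorems \ref{thm-field} and \ref{thm-local} from these lemmas.

\begin{proof}[Proof of Theorem \ref{thm-field}]
For (1), put $\rho=1\in\SO(W)$. For (2), choose $w\in W$ with $Q(w)\in\delta(W)$. The plane $w^\perp\subset W$ has square determinant, so it has an orthogonal basis of two vectors of equal length. Let $\rho\in\SO(W)$ be the corresponding rotation of order $4$ about $w$. Then $\rho^2=-\tau_w$.

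Choose $s$ such that $X=d(s,\rho)\in\Omega(V)$ is strictly hyperbolic, and let $C$ be its class. The elements $\rho$ and $\rho^{-1}$ are conjugate in $\Or(W)$, and we may interchange $e_i$ and $e_i'$. Hence $X^{-1}$ and $d(s^{-1},\rho)$ lie in $C$. Now
\[
d(\one,1)=XX^{-1},\qquad d(\one,\rho^2)=X\,d(s^{-1},\rho),
\]
and Lemmas \ref{lem-corner} and \ref{lem-factor} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
By (F3), $\dim W=3$, and $z^\perp$ represents every square class for each anisotropic $z$. So the centralizer of $-\tau_z$ contains elements of every determinant and spinor norm. By Witt's theorem, $\Ex(V)$ is a single class of $\Omega(V)$.

(1) Suppose $-\tau_z=xyx^{-1}y^{-1}$ with $x,y\in\Or(V)$, and put $x'=yxy^{-1}$. Then $\tau_zx'=-x$. For $u,w\in z^\perp$ we have
\[
f\bigl((\tau_zx'+x'^{-1}\tau_z)u,w\bigr)=f\bigl((x'+x'^{-1})u,w\bigr).
\]
So $F_{-x}$ and $F_{x'}$ have a common principal corner of size $n-1$. Hence the $2n$-dimensional form $F_{-x}\perp-F_{x'}$ has a totally isotropic subspace of dimension $n-1$. As $F_{x'}\cong F_x$, we get $\adim(F_{-x}\perp-F_x)\le2$, contrary to Lemma \ref{lem-form}. The additional assertion for $n=5$ is Lemma \ref{lem-five}.

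(2) Take $C$ from Theorem \ref{thm-field}(1). Since $C=C^{-1}$, all elements of $C^2$ are commutators. So $C^2$ misses $\Ex(V)$ by (1).

(3) If $-1\notin K^2$, then $W$ represents $\delta(W)$ by (F3), and Theorem \ref{thm-field}(2) applies. Otherwise $K$ is a finite extension of $\QQ_2$. By Theorem \ref{thm-field}(1), only $g\in\Ex(V)$ remains.

By Lemma \ref{lem-corner}(2), $(\one,-\tau_z)\in\PC_{r-1}(g)$ for some $-\tau_z\in\Ex(V_{r-1})$. The orthogonal complement of $z$ in $V_{r-1}$ has dimension $4$ and square determinant, and it is not hyperbolic. So we may identify it with the quaternion division algebra $D$ with its reduced norm.

Let $a,a'\in D^*$ anticommute, and let $\alpha,\alpha'$ be their norms. As $|K^*/K^{*2}|\ge8$, some nonsquare $\beta$ has trivial Hilbert symbol with both $\alpha$ and $\alpha'$. The field $K(\sqrt\beta)$ embeds in $D$ and contains elements $b,b'$ of norms $\alpha,\alpha'$. Let $x,y\in\SO(V_{r-1})$ fix $z$ and act on $D$ by
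\[
x(u)=aub^{-1},\qquad y(u)=a'ub'^{-1}.
\]
Then $xyx^{-1}y^{-1}=-\tau_z$. Choose $s$ such that $X=d(s,x)\in\Omega(V)$ is strictly hyperbolic, and let $C$ be its class. We have $d(\one,-\tau_z)=X\,d(s^{-1},yx^{-1}y^{-1})$. By Lemma \ref{lem-factor}, $g\in CC^{-1}$, so $g$ is a commutator in $\Omega(V)$.
\end{proof}

We do not treat the case $n=5$, $q\not\equiv1\bmod4$, nor groups of other types.

\section{Preliminaries}

\subsection{Standard facts}
We use Witt's theorems freely, together with the following facts; see \cite{Ar} and \cite[Chapter VI]{La}.
\begin{enumerate}
\item[(F1)] Let $h\in\Or(V)$. Then $\im(h-1)=\ker(h-1)^\perp$ and $\det h=(-1)^{\rank(h-1)}$. If $\rank(h-1)=1$, then $h$ is a reflection. If $V$ is anisotropic, $h$ is a product of $\rank(h-1)$ reflections. The generalized eigenspaces of $h$ for $\lambda$ and $\mu$ are orthogonal unless $\lambda\mu=1$.
\item[(F2)] $N_j,N_j^-\subseteq\Omega(V)$, and $\theta(d(s,B))=s_1\cdots s_j\,\theta(B)$.
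\item[(F3)] Over a nonarchimedean local field, every space of dimension $\ge5$ is isotropic. The only anisotropic space of dimension $4$ is the quaternion division algebra with its reduced norm, and it has square determinant. Hence an anisotropic space $W$ of dimension $3$ represents every square class except $-\delta(W)$.
\item[(F4)] (Springer) Let $R$ be a discrete valuation ring with prime element $\pi$ and $2\in R^*$. Let $F$ be a nondegenerate symmetric bilinear form over its field of fractions. Let $M$ be a lattice whose dual $M^\#$ satisfies $\pi M^\#\subseteq M\subseteq M^\#$. Then $F$ and $\pi F$ induce nondegenerate \emph{residue forms} on $M/\pi M^\#$ and $M^\#/M$. Their Witt classes do not depend on $M$. The sum of their anisotropic dimensions is at most $\adim F$, with equality if $R$ is complete.
\end{enumerate}

\subsection{Strictly hyperbolic elements}

\begin{proof}[Proof of Lemma \ref{lem-factor}]
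Let $X=d(s,B)$ be strictly hyperbolic, and let $Y\in XN_j$. Then $Y$ has the same characteristic polynomial as $X$, so the $s_i^{\pm1}$ are simple eigenvalues of $Y$. Their eigenvectors can be scaled to form mutually orthogonal hyperbolic pairs, and those for $s_1,\dots,s_j$ span $I_j$. The orthogonal complement of these pairs is $Y$-invariant. It maps isometrically onto $I_j^\perp/I_j$, where $Y$ acts as $B$. So $Y$ is conjugate to $X$ in $\Or(V)$. The same holds for $Y\in N_j^-X$.

The centralizer of $X$ contains $-1$ and all $d(t,1)$. Since $n$ is odd, it contains elements of every determinant and spinor norm. So the $\Or(V)$-class of $X$ is one orbit of $\Omega(V)$.

Finally, $g$ is conjugate to an element $(u^-X_1)(X_2u)$ with $u^-\in N_j^-$ and $u\in N_j$. This element lies in $C_1C_2$.
\end{proof}

\section{Principal corners of an orthogonal conjugacy class: Proof of Lemma \ref{lem-corner}}

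In this section $K$ is infinite. The group $\Or(V_1)$ normalizes $N_1$ and $N_1^-$, so corners can be computed one plane at a time:
\begin{equation}\label{eq-trans}
(a,B)\in\PC_1(g),\ \ (s,B')\in\PC_{j-1}(B)\quad\Longrightarrow\quad((a,s),B')\in\PC_j(g).
\end{equation}

\subsection{One hyperbolic plane}
Let $g\in\Or(V)$, and let $e$ be an isotropic vector with $\alpha=f(ge,e)\ne0$. Every coset in $e^\perp/Ke$ contains exactly one vector $u$ with $gu\in e^\perp$. We define an isometry $g_e$ of $e^\perp/Ke$ by
\[
g_e(u+Ke)=gu+Ke\qquad(u,\ gu\in e^\perp).
\]
After conjugating $g$ we may assume $e=e_1$ and $ge=\alpha e_1'$. We then identify $e^\perp/Ke$ with $V_1$.

\begin{lemma}\label{lem-step}
We have $\det g_e=-\det g$, and $(-\alpha Q(v),\,\tau_vg_e)\in\PC_1(g)$ for every anisotropic $v\in V_1$.
\end{lemma}

\begin{proof}
Write $e'=e_1'$. Let $\sigma=\tau_{e-e'}$, which interchanges $e$ and $e'$. Then $\sigma ge=\alpha e$, so $g\in\sigma\,d(\alpha,g_e)N_1$. This gives the determinant.

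The group $N_1$ consists of the Eichler transformations
\[
\eta_v:\quad e\mapsto e,\qquad u\mapsto u-f(u,v)e\ \ (u\in V_1),\qquad e'\mapsto e'+v-Q(v)e .
\]
Let $Q(v)\neq0$ and $h=\eta_v\sigma$. The $e$-coordinate of $he$ is $-Q(v)$. Hence $h\in N_1^-\,d(-Q(v),B)\,N_1$ for some $B\in\Or(V_1)$. For $u\in V_1$, put $\gamma=f(u,v)/Q(v)$. Then
\[
h(u-\gamma e)=\tau_vu-\gamma e',
\]
so $B=\tau_v$. Thus $\eta_vg\eta_v^{-1}\in h\,d(\alpha,g_e)N_1\subseteq N_1^-\,d(-\alpha Q(v),\tau_vg_e)\,N_1$.
\end{proof}

\begin{lemma}\label{lem-choice}
Let $V$ be isotropic of odd dimension $\ge5$. Let $g\in\SO(V)$ with $(g-1)^2\ne0$. Then there is an isotropic $e$ with $f(ge,e)\ne0$. If $-g$ is not a reflection, we can choose $e$ such that $g_e\ne-1$.
\end{lemma}

\begin{proof}
The isotropic cone is irreducible, and its $K$-points are Zariski dense. If the quadratic form $f(gu,u)$ vanishes on the cone, it is a multiple of $Q$, so $g+g^{-1}$ is scalar. As $g$ has the eigenvalue $1$, this gives $(g-1)^2=0$. So $f(ge,e)\ne0$ on a dense open subset of the cone.

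Suppose $-g$ is not a reflection. By (F1), $\rank(g+1)$ is odd and at least $3$. If it equals $3$, choose $e$ outside $\im(g+1)$. If $g_e=-1$, then $g+1$ maps a subspace of codimension $2$ into $Ke$. This forces $\rank(g+1)=3$ and $e\in\im(g+1)$, which we have excluded.
\end{proof}

\subsection{The case $g\notin\Ex(V)$}

\begin{proof}[Proof of Lemma \ref{lem-corner}(1)]
If $(g-1)^2=0$, then $\im(g-1)$ is totally isotropic, and we may assume that it lies in $I_r$. Then $g$ is trivial on $I_r^\perp$, so $g\in N_r$.

Now let $(g-1)^2\ne0$. Choose $e$ by Lemma \ref{lem-choice}, and put $\alpha=f(ge,e)$ and $B_0=g_e$. Thus $B_0\ne-1$ and $\det B_0=-1$. For every $v\in V_1$ with $Q(v)=-1/\alpha$, Lemma \ref{lem-step} and (F2) give
\[
(1,B)\in\PC_1(g),\qquad B=\tau_vB_0\in\Omega(V_1).
\]
By \eqref{eq-trans}, it suffices to choose $v$ such that $(\one,1)\in\PC_{r-1}(B)$. We use induction on $r$.

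\emph{Let $r\ge3$.} We only need $B\notin\Ex(V_1)$. If $B=-\tau_{v'}$, then $1\ne-B_0=\tau_v\tau_{v'}$. So $\im(B_0+1)$ is a plane containing $v$. Since $V_1$ is isotropic, the vectors $v$ with $Q(v)=-1/\alpha$ do not lie in one plane. So a suitable $v$ exists.

\emph{Let $r=2$.} Now $V_1$ has dimension $5$ and Witt index $1$, and $1\ne-B_0\in\SO(V_1)$. By (F1), $\rank(B_0+1)\ge2$. So $\im(B_0+1)$ is not totally isotropic, that is, $(B_0+1)^2\ne0$. Apply Lemma \ref{lem-choice} to $-B_0$. After a conjugation we may assume $B_0e_2=\beta e_2'$ with $\beta\ne0$.

Put $B_1=(B_0)_{e_2}\in\SO(W)$. As $\dim W=3$, there are nonzero $w,w'\in W$ with $\tau_{w'}\tau_wB_1=1$. Take
\[
v=w+\lambda e_2+e_2',\qquad\lambda=-1/\alpha-Q(w).
\]
Then $Q(v)=-1/\alpha$, and $\beta':=f(Be_2,e_2)=\beta Q(w)/Q(v)\ne0$.

We claim that $B_{e_2}=\tau_wB_1$. Let $u\in W$, and put $u_0=B_1u$ and $\gamma=f(u_0,w)/Q(w)$. Some vector $\tilde u\in u+Ke_2$ satisfies $B_0\tilde u=u_0+\gamma e_2'$. Since $f(u_0+\gamma e_2',v)=\gamma Q(v)$, we get
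\[
B\tilde u=u_0+\gamma e_2'-\gamma v=\tau_wu_0-\gamma\lambda e_2 .
\]
This proves the claim.

By Lemma \ref{lem-step}, $(-\beta'Q(w'),1)\in\PC_1(B)$. Since $\theta(B)=1$, the first entry is a square. Rescaling $w'$ makes it equal to $1$.
\end{proof}

\subsection{The case $g\in\Ex(V)$}

\begin{proof}[Proof of Lemma \ref{lem-corner}(2)]
Let $g=-\tau_z$, and choose an isotropic $e$ with $f(e,z)\ne0$. Then $\alpha=f(ge,e)=f(e,z)^2/Q(z)\ne0$. If $u$ and $gu$ lie in $e^\perp$, then $f(u,z)=0$. Hence $g_e=-1$. By Lemma \ref{lem-step},
\[
(-\alpha Q(v),-\tau_v)\in\PC_1(g)\qquad\text{for all anisotropic }v\in V_1 .
\]
If $Q(v)\in\delta(V_1)$, then $-\alpha Q(v)$ is a square by (F2), and we can rescale $v$ to make it $1$. Such a $v$ exists whenever $V_1$ is isotropic. We repeat this step $r-1$ times and use \eqref{eq-trans}. For the second assertion, we do one more step with $v=w$.
\end{proof}

\section{Proof of Lemma \ref{lem-form}}

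\subsection{Finite fields}

\begin{lemma}\label{lem-finite}
Let $\FF$ be a finite field with $|\FF|\equiv1\bmod4$. Let $U$ be a quadratic space over $\FF$ which is not hyperbolic, and let $x\in\Or(U)$. Then $F_x$ and $F_{-x}$ are not isometric.
\end{lemma}

\begin{proof}
Put $S=x+x^{-1}$. Then $U$ is the orthogonal sum of the primary components $U_p$ of $S$, where $p\in\FF[c]$ is monic and irreducible. We first recall the standard argument that $F_x$ determines the Witt class of $U_p$.

Let $R$ be the localization of $\FF[c]$ at $(p)$. Each element of $\FF(c)/R$ is represented by a unique proper fraction whose denominator is a power of $p$. Let $\ell$ assign to it the coefficient of $c^{-1}$ in the expansion of this fraction at infinity. Since $\ell(c^{\deg p-1}/p)=1$, the functional $\ell$ vanishes on no nonzero $R$-submodule.

So for every $R$-lattice $M\subseteq M^\#$, the form $\ell\circ F_x$ is nondegenerate on the $\FF$-space $M^\#/M$. If $M'\subseteq M$, then $M/M'$ is totally isotropic in $M'^\#/M'$, with orthogonal space $M^\#/M'$. Any two lattices contain a common one. Hence the Witt class of $M^\#/M$ does not depend on $M$.

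For $M=U\otimes R$ we have $M^\#=(c-S)^{-1}M$. The map $u\mapsto(c-S)^{-1}u$ is a bijection $U_p\to M^\#/M$. It is an isometry, because $\ell\bigl(f((c-S)^{-1}u,w)\bigr)=f(u,w)$ for $u,w\in U_p$. This proves the assertion.

Now suppose $F_x\cong F_{-x}$, and let $p^-(c)=\pm p(-c)$ be monic. The $p$-primary component of $-S$ is $U_{p^-}$. So $U_p$ and $U_{p^-}$ are Witt equivalent. As $-1$ is a square, $U_p\perp U_{p^-}$ is hyperbolic if $p\ne p^-$.

Let $p=p^-$, and let $a$ be a root of $p$. Then $a=0$, or $\FF(a)$ is a quadratic extension of $\FF(a^2)$. In both cases $a^2-4$ is a nonzero square in $\FF(a)$. So $a=t+t^{-1}$ with $t\in\FF(a)$ and $t\ne t^{-1}$. An automorphism of $\FF(a)$ which maps $t$ to $t^{-1}$ would fix $a$, so $t$ and $t^{-1}$ are not conjugate over $\FF$. Thus $U_p$ is the sum of the two primary components of $x$ belonging to $t$ and $t^{-1}$. Both are totally isotropic by (F1), so $U_p$ is hyperbolic.

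Altogether $U$ is hyperbolic, a contradiction.
\end{proof}

\subsection{Local fields}
Let $K$ and $V$ be as in Lemma \ref{lem-form}. Let $\mathcal O$, $\pi$ and $\FF$ be the valuation ring, a prime element and the residue field. Call a lattice $\Lambda$ \emph{almost self-dual} if $\pi\Lambda^\#\subseteq\Lambda\subseteq\Lambda^\#$. Its residue spaces are $\Lambda_0=\Lambda/\pi\Lambda^\#$ and $\Lambda_1=\Lambda^\#/\Lambda$. An isometry $x$ which preserves $\Lambda$ induces isometries $x_i$ of $\Lambda_i$. Reductions of this kind are studied in \cite{BT}.

\begin{lemma}\label{lem-lattice}
Let $x$ be an isometry of a quadratic space over $K$, all of whose eigenvalues have absolute value $1$. Then $x$ preserves an almost self-dual lattice $\Lambda$. For every such $\Lambda$, the residue forms of $F_x$ over the discrete valuation ring $R=\mathcal O[c]_{(\pi)}$ are $F_{x_0}$ and $F_{x_1}$.
\end{lemma}

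\begin{proof}
The ring $\mathcal O[x,x^{-1}]$ is a finite $\mathcal O$-module, so invariant lattices exist. Let $\Lambda$ be maximal among the invariant lattices with $\Lambda\subseteq\Lambda^\#$. Let $j$ be minimal with $\pi^j\Lambda^\#\subseteq\Lambda$. If $j\ge2$, then $\Lambda+\pi^{j-1}\Lambda^\#$ contradicts the maximality. So $\Lambda$ is almost self-dual.

The determinant of $c-x-x^{-1}$ is a monic polynomial over $\mathcal O$, hence a unit of $R$. So this operator is an automorphism of $\Lambda^\#\otimes R$. Therefore the dual of $\Lambda\otimes R$ with respect to $F_x$ is $\Lambda^\#\otimes R$, and the residue forms are as stated.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-form}]
Since $K$ is complete, $V=V^>\oplus V^=\oplus V^<$, where the eigenvalues of $x$ on the three summands have absolute value $>1$, $=1$ and $<1$. The spaces $V^>$ and $V^<$ are totally isotropic and orthogonal to $V^=$. This holds for $f$, and hence for $F_x$ and $F_{-x}$. So we may replace $V$ by $V^=$ without changing any Witt class.

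Choose $\Lambda$ by Lemma \ref{lem-lattice}. We have $\adim V=3$, and an anisotropic space over $\FF$ has dimension at most $2$. By (F4), neither $\Lambda_0$ nor $\Lambda_1$ is hyperbolic. By Lemma \ref{lem-finite}, the two even-dimensional forms $F_{-x_i}\perp-F_{x_i}$ are not hyperbolic, so each has anisotropic dimension at least $2$. They are the residue forms of $F_{-x}\perp-F_x$ over $R$. Now (F4) gives the lemma.
\end{proof}

\subsection{The case $n=5$}
Here $V$ has Witt index $1$. The almost self-dual lattices, joined by inclusion, form the Bruhat--Tits tree of $V$ \cite{AN}, and $\Or(V)$ acts on it without inversions. The neighbours of $\Lambda$ correspond to the isotropic lines of $\Lambda_0$ and $\Lambda_1$. We use the following fact \cite[I.6.5]{Se}: if two automorphisms of a tree and their product each fix a vertex, then they have a common fixed vertex.

\begin{lemma}\label{lem-five}
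Let $n=5$, $q\equiv1\bmod4$ and $-\tau_z\in\Ex(V)$. If $g\in\Omega(V)$ is close enough to $-\tau_z$, then $g$ is not a commutator in $\Or(V)$.
\end{lemma}

\begin{proof}
Scale the form so that $Q(z)$ is a unit. The space $z^\perp$ has square determinant and is not hyperbolic, so it is anisotropic. Let $\Lambda$ be the sum of $\mathcal Oz$ and an almost self-dual lattice of $z^\perp$. Then $\Lambda_1$ is an anisotropic plane, and $\Lambda_0$ is the orthogonal sum of $\FF z$ and an anisotropic plane. If $g$ is close to $-\tau_z$, the following hold.
\begin{enumerate}
\item[(a)] $g$ preserves $\Lambda$ and induces the same maps as $-\tau_z$ on $\Lambda_0$ and $\Lambda_1$. So $g_1=-1$, and $g$ fixes no isotropic line of $\Lambda_0$ or $\Lambda_1$. Hence $\Lambda$ is the only vertex fixed by $g$.
\item[(b)] $f(ge,e)\in\delta(V)$ for all isotropic $e\ne0$. Indeed, $f(ge,e)/f(e,z)^2$ is a continuous function on the compact projective quadric, and it is constantly $1/Q(z)$ for $g=-\tau_z$.
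\end{enumerate}
Suppose $g=xx'^{-1}$, where $x$ and $x'$ are conjugate in $\Or(V)$.

Assume first that all eigenvalues of $x$ have absolute value $1$. By Lemma \ref{lem-lattice}, each of $g$, $x'$ and $gx'=x$ fixes a vertex. So they all fix $\Lambda$, and $x_1=-x_1'$. Since $F_x\cong F_{x'}$, Lemma \ref{lem-lattice} and (F4) give $F_{x_1}\cong F_{-x_1}$. This contradicts Lemma \ref{lem-finite}.

Otherwise the spaces $V^>$ and $V^<$ of $x$ are isotropic lines, and likewise for $x'$. Choose such a line $Ke$ for $x'$ and a different such line $Ke'$ for $x$. As the Witt index is $1$, we may assume $e=e_1$ and $e'=e_1'$. Then $x\in N_1^-d(s,B)$ and $x'\in N_1d(s',B')$. Both $B$ and $B'$ are isometrically conjugate to the restriction of $x$ to $V^=$, so $\theta(B)=\theta(B')$. Now
\[
g\in N_1^-\,d(s/s',BB'^{-1})\,N_1,
\]
so the corner $f(ge,e')=s/s'$ is a nonzero square by (F2).

On the other hand, put $\alpha=f(ge,e)$. Then $ge=\alpha(e'+v-Q(v)e)$ for some $v\in W$, so $f(ge,e')=-\alpha Q(v)$. By (b), $-\alpha\in-\delta(V)=\delta(W)$. Hence $W$ represents $\delta(W)$. Since $-1$ is a square, this contradicts (F3).
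\end{proof}

\section{Proof of Theorem \ref{thm-width}}

Let $\Gamma=\{0,1\}^m\setminus\{0\}$, and write $t^\gamma=t_1^{\gamma_1}\cdots t_m^{\gamma_m}$. Let $W$ have an orthogonal basis $(w_\gamma)_{\gamma\in\Gamma}$ with $Q(w_\gamma)=t^\gamma$. Let $\nu:K^*\to\mathbb Z^m$ be the valuation which assigns to a polynomial its lexicographically least exponent. The nonzero terms of $Q(\sum a_\gamma w_\gamma)=\sum a_\gamma^2t^\gamma$ have distinct values modulo $2\mathbb Z^m$. So exactly one of them has least value, and $W$ is anisotropic. Let $V$ be the orthogonal sum of $W$ and $r$ hyperbolic planes.

\begin{lemma}\label{lem-sign}
There are homomorphisms $\varepsilon_\gamma:\Or(W)\to\{\pm1\}$, $\gamma\in\Gamma$, with the following properties.
\begin{enumerate}
\item If $h$ is diagonal, $\varepsilon_\gamma(h)$ is its $\gamma$-th diagonal entry.
\item For every $h$, at most $\rank(h-1)$ of the signs $\varepsilon_\gamma(h)$ are $-1$.
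\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=(h_{\beta\gamma})\in\Or(W)$. From $\sum_\beta h_{\beta\gamma}^2t^\beta=t^\gamma$ we see that $h_{\gamma\gamma}$ is a unit with residue $\pm1$, and that $2\nu(h_{\beta\gamma})>\gamma-\beta$ for $\beta\ne\gamma$. Let $\varepsilon_\gamma(h)$ be this residue. For $h,h'\in\Or(W)$ and $\beta\ne\gamma$ we have $\nu(h_{\gamma\beta}h'_{\beta\gamma})>0$. So $\varepsilon_\gamma$ is a homomorphism, and (1) is clear.

For $v=\sum a_\gamma w_\gamma\neq0$, the diagonal entries of $\tau_v$ are $1-2a_\gamma^2t^\gamma/Q(v)$. Exactly one of them has residue $-1$. Now (2) follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-width}]
Let $g$ negate the $2^{m-1}$ vectors $w_\gamma$ with $\gamma_1=1$ and fix their orthogonal complement. Since $m\ge3$, the product of these $t^\gamma$ is a square. So $g\in\Omega(V)$.

Let $P$ be the stabilizer of $I=I_r$ in $\Or(V)$. Taking the middle block, that is, the action on $I^\perp/I\cong W$, gives a homomorphism $P\to\Or(W)$, $p\mapsto\bar p$.

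For every $x\in\Or(V)$ there is $p\in P$ with $\rank(x-p)\le r$. Indeed, let $J\ne I$ be a maximal totally isotropic subspace. There are $e\in I$ and $e'\in J$ with $f(e,e')\ne0$. The reflection $\tau_{e-e'}$ fixes $I\cap J$ pointwise and maps $e'$ to $e$. So at most $r$ reflections carry $xI$ to $I$.

Suppose $g$ is a product of $l$ commutators. Replace each of their $2l$ arguments by an element of $P$ as above. We obtain a product $p$ of commutators in $P$ with $\rank(g-p)\le4lr$. As $g\in P$, also $\rank(\bar g\bar p^{-1}-1)\le4lr$. But $\varepsilon_\gamma(\bar p)=1$ for all $\gamma$, so $2^{m-1}$ of the signs $\varepsilon_\gamma(\bar g\bar p^{-1})$ are $-1$. By Lemma \ref{lem-sign}, $2^{m-1}\le4lr$.
\end{proof}

\end{document}
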